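\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\D}{\mathrm{D}^b}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Semiorthogonal components beyond the root cone]{Moduli of bundles and semiorthogonal components beyond the root cone}
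\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu constructed a semiorthogonal decomposition of the moduli space of stable bundles on a curve, with blocks indexed by the dominant weights below $(g-1)\rho$. We enlarge it in every rank $n\geq3$, which shows that it is never complete in these ranks. The new blocks come from weights outside that range, after some Jacobians are removed from the corresponding symmetric powers. In rank four we obtain all the components without a Jacobian factor that a complete decomposition into symmetric powers and Jacobians can have. The proof combines a vanishing theorem on the semistable locus with a Gelfand--Tsetlin filtration of global Weyl modules. We do not obtain a complete decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Moduli of bundles on curves give Fano varieties whose derived categories are expected to be built from the curve alone. Let $X$ be a smooth projective complex curve of genus $g\geq2$, with Jacobian $J$ and symmetric powers $X^{(m)}$. Let $L$ be a line bundle of degree $d$, and let $\cB=\bun_n^L$ be the stack of bundles of rank $n\geq 2$ and determinant $L$. Put $\cL=\det\RG(X,E)^{-1}$. When $(n,d)=1$, the semistable locus $\cB^{ss}$ is a $\mu_n$-gerbe over a smooth Fano variety $M$, with $\theta=\cL^n$ and $K_M=\theta^{-2}$.

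For $n=2$, the category $\D(M)$ decomposes into two copies of $\D(X^{(m)})$ for each $m<g-1$ and one copy of $\D(X^{(g-1)})$. The components were constructed by Tevelev--Torres \cite{TT} and Xu--Yau \cite{XY}, and Tevelev \cite{Te} proved completeness. For even degree see \cite{ST}. In higher rank, the motivic computations of G\'omez--Lee \cite{GL} suggest a decomposition into products of symmetric powers and Jacobians. The first components were found in \cite{BM,LM}. The largest collection we know of is that of Xu \cite{Xu}, which we now recall.

For a dominant weight $\lambda=\sum\lambda_j\omega_j$ of $\mathrm{SL}_n$, put $X^{(\lambda)}=\prod X^{(\lambda_j)}$ and $|\lambda|=\sum j\lambda_j$. The global Weyl module defines a functor $\Phi_\lambda:\D(X^{(\lambda)})\to\D(\cB)$. Write
\[
\lambda-(g-1)\rho=\sum_j x_j\omega_j=\sum_j u_j\alpha_j ,
\]
so that $x_j=\lambda_j-(g-1)=2u_j-u_{j-1}-u_{j+1}$, with $u_0=u_n=0$. The blocks of \cite[Theorem 1]{Xu} are $\cL^k\otimes\Phi_\lambda\D(X^{(\lambda)})$, where $0\leq k<2n$ and $kd\equiv|\lambda|\bmod n$. They are subject to the $n-1$ inequalities $u_j\leq0$, which must all be strict when $k\geq n$.

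We allow some of the $u_j$ to be positive. Put
\[
s_j=\max(2,|n-2j|)-1,\qquad
I_j=\Big\{q\in\Z:\ -u_j<q-\frac{jd}{n}\leq\frac{u_j}{s_j}\Big\},\qquad r_j=|I_j| .
\]
Call $\lambda$ \emph{good} if $r_j\leq\max(x_j,0)$ for all $j$. The set $I_j$ is empty when $u_j\leq0$, and otherwise $r_j\leq\lceil 2u_j\rceil$. Hence $\lambda$ is good whenever
\begin{equation}\label{good}
u_j\leq0\quad\text{or}\quad u_{j-1}+u_{j+1}\leq0\qquad\text{for each }j.
\end{equation}
For good $\lambda$ we define in Section 4 an admissible subcategory
\begin{equation}\label{C}
\cC_\lambda=\big\langle\D(Y_1\times\cdots\times Y_{n-1})\big\rangle\subset\D(X^{(\lambda)}).
\end{equation}
Here $Y_j$ runs over one copy of $X^{(g-1-|x_j|)}$ and $\max(x_j,0)-r_j$ copies of $J$, and negative symmetric powers are empty. If all $u_j\leq0$, then $\cC_\lambda=\D(X^{(\lambda)})$.

Finally, fix real numbers $\nu_j=\nu_{n-j}\geq0$ for $0<j<n$, not all zero, and put $\ell(\lambda)=\sum\nu_ju_j$. Our main result is the following.

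\begin{theorem}\label{main}
Let $(n,d)=1$. There is a semiorthogonal decomposition
\[
\D(M)=\big\langle\cL^k\otimes\Phi_\lambda(\cC_\lambda),\ \cdots\big\rangle ,
\]
in which each $\cC_\lambda$ is embedded fully faithfully. Here $0\leq k<2n$, the weight $\lambda$ is good, $kd\equiv|\lambda|\bmod n$, and $\ell(\lambda)\leq0$, with strict inequality when $k\geq n$. The dots denote the semiorthogonal complement.
\end{theorem}

The blocks are ordered first by $k$ and then by any refinement of the dominance order. For every $\nu$ they include all of Xu's blocks. In arbitrary degree we have the following enlargement of \cite[Theorem 2]{Xu}.

\begin{theorem}\label{stack}
For any $d$ there is a semiorthogonal decomposition
\[
\D(\cB^{ss})=\big\langle\cL^k\otimes\Phi_\lambda(\cC_\lambda),\ \cdots\big\rangle ,
\]
in which each $\cC_\lambda$ is embedded fully faithfully. Here $0\leq k\leq n$, the weight $\lambda$ is good, and $\ell(\lambda)\leq0$, with strict inequality when $k=n$. The blocks with $kd\equiv|\lambda|\bmod n$ descend to the $\mu_n$-rigidification of $\cB^{ss}$.
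\end{theorem}

Xu leaves open whether his decomposition of $\D(M)$ is complete. Theorem \ref{main} settles this.

\begin{cor}\label{incomplete}
For all $n\geq3$ and $g\geq2$, the complement in \cite[Theorem 1]{Xu} is nonzero.
\end{cor}

In rank four the single inequality $u_2\leq0$ implies \eqref{good}, so a whole half-space of weights is available. This gives a sharp result.

\begin{cor}\label{four}
Let $n=4$ and let $d$ be odd.
\begin{enumerate}
\item $\D(M)$ contains $(2g-1)^3$ semiorthogonal components
\[
\D\big(X^{(g-1-|x_1|)}\times X^{(g-1-|x_2|)}\times X^{(g-1-|x_3|)}\big),\qquad x_j\in\Z,\quad |x_j|<g .
\]
\item Let $X$ be very general. In any complete decomposition of $\D(M)$ into derived categories of products of copies of $J$ and of $X^{(m)}$ with $m<g$, the components without a factor $J$ are exactly those in \textup{(1)}, with the same multiplicities.
\end{enumerate}
\end{cor}

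The list in (1) is the cube of the rank two list, and it includes eight exceptional objects. Xu's blocks, decomposed as in \eqref{C}, give five of these eight. For $g=2$ they give $18$ of the $27$ components.

The statement one would most like is a complete decomposition in every rank, and we do not prove it. The complement in Theorem \ref{main} can be nonzero: for $n=3$ and $g=2$, the formula of \cite{GL} shows that one Jacobian is missing. For $n\geq5$ we also do not obtain the analogue of Corollary \ref{four}.

As in \cite{Xu}, we compare morphisms on $\cB$ and on $\cB^{ss}$. The quantization theorem \cite{T2,HL} does this under a weight bound on every unstable stratum, and we depart from it in two ways.

First, at level $-\kappa$ the weights need only be bounded on direct sums whose summands have rank at most $\max(1,n-\kappa)$, and for just one cocharacter of our choice on each (Theorem \ref{vanish}). The proof is a cohomological form of the inversion of the Harder--Narasimhan recursion \cite{LR}. It uses vanishing at negative level, which on $\cB$ itself is part of Borel--Weil--Bott theory \cite{T1,Xu}.

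Second, the large weights of $\Phi_\lambda(G)$ disappear when $G$ is orthogonal to suitable Jacobians in Toda's decomposition of a symmetric power (Theorem \ref{weights}). For this we prove a global version of the Gelfand--Tsetlin filtration of Chari--Loktev \cite{CL}.

\section{Moduli of split bundles}

All functors are derived. A \emph{type} is a sequence $\tau=((n_1,d_1),\dots,(n_t,d_t))$ with $n_a>0$ and sum $(n,d)$. It is \emph{nontrivial} if $t\geq2$. Let $\cB_\tau$ be the stack of tuples $(E_1,\dots,E_t)$ of bundles of these ranks and degrees, with an isomorphism $\bigotimes\det E_a\simeq L$. Let $\cB_\tau^{ss}$ be the open substack on which every $E_a$ is semistable. We restrict complexes from $\cB$ to $\cB_\tau$ along the direct sum map without change of notation.

The \emph{breaks} of $\tau$ are the numbers $j=n_1+\dots+n_a$ with $1\leq a<t$. At such a break write $E=E'\oplus E''$, where $E'=E_1\oplus\dots\oplus E_a$, and put
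\[
e_j=\deg E'-\frac{jd}{n},\qquad c_j=\frac{(g-1)j(n-j)}{2}.
\]
Thus $(g-1)\rho=\sum c_j\alpha_j$. Call $\tau$ \emph{positive} if $e_j>0$ at every break.

The automorphisms $z^{n-j}\oplus z^{-j}$ of $E'\oplus E''$ grade every perfect complex on $\cB_\tau$. We divide the degrees by $n$ and call them \emph{$j$-weights}. With this normalization the $j$-weight of a weight of $\mathrm{SL}_n$ is its coefficient of $\alpha_j$. Given real numbers $\sigma=(\sigma_j)$ indexed by the breaks, the \emph{$\sigma$-weight} is the corresponding linear combination of $j$-weights. A complex whose $\sigma$-weights are all negative has no cohomology.

On $\cB_\tau$ put
\begin{align*}
\cN_\tau&=\bigoplus_{a<b}\RHom(E_a,E_b)[1], & \cK_\tau&=\det\cN_\tau,\\
\cN^+_\tau&=\bigoplus_{a<b}\RHom(E_b,E_a)[1], & \cS^m_\tau&=\sym^m\big(\cN_\tau\oplus(\cN^+_\tau)^\vee\big).
\end{align*}
The $j$-weights of $\cS^m_\tau$ are at most $0$. By Riemann--Roch,
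\begin{equation}\label{wt}
\mathrm{wt}_j\,\cL=-e_j,\qquad \mathrm{wt}_j\,\cK_\tau=\chi(E',E'')=-ne_j-2c_j .
\end{equation}

A \emph{refinement} $\tau'$ of $\tau$ is obtained by replacing each $(n_a,d_a)$ by a Harder--Narasimhan type of that rank and degree. Define $\cN_{\tau'/\tau}$, $\cN^+_{\tau'/\tau}$, $\cK_{\tau'/\tau}$ and $\cS^m_{\tau'/\tau}$ on $\cB_{\tau'}$ as above, using only pairs of summands which come from the same $E_a$. The next lemma is the standard description of local cohomology along Harder--Narasimhan strata \cite{T2,TW,HL}.

\begin{lem}\label{strata}
Let $F$ be a perfect complex on $\cB_\tau$. Suppose that
\[
\RG(\cB^{ss}_{\tau'},F\otimes\cK_{\tau'/\tau}\otimes\cS^m_{\tau'/\tau})=0
\]
for all refinements $\tau'\neq\tau$ and all $m\geq0$. Then the restriction $\RG(\cB_\tau,F)\to\RG(\cB_\tau^{ss},F)$ is an isomorphism.
\end{lem}

\begin{proof}
Exhaust $\cB_\tau$ by open substacks of finite type, adding one stratum at a time. Since $\RG(\cB_\tau,F)$ is the derived limit over these, it suffices to show that the local cohomology along each unstable stratum $\Sigma$ vanishes.

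Let $\tau'$ be the type of $\Sigma$. Passing to the associated graded gives a map $\pi:\Sigma\to\cB^{ss}_{\tau'}$, and direct sum is a section of it. The stratum is smooth, and its normal bundle $N$ restricts to $\cN_{\tau'/\tau}$ on the section. Filtering by the order of the pole reduces us to the vanishing of $\RG(\Sigma,F\otimes\det N\otimes\sym^iN)$ for all $i$.

A perfect complex on $\Sigma$ has a finite filtration by weights of the Harder--Narasimhan cocharacter. Its associated graded is the pullback under $\pi$ of its restriction to the section. Moreover $\pi$ is a tower of vector bundle stacks. So each weight space of $\pi_*\co$ has a finite filtration whose quotients are summands of symmetric powers of $(\cN^+_{\tau'/\tau})^\vee$. The projection formula and the hypothesis now give the vanishing.
\end{proof}

We can remove semistability from the hypothesis, at the cost of allowing more types.

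\begin{prop}\label{invert}
Let $F$ be a perfect complex on $\cB$. Suppose that
\[
\RG(\cB_\tau,F\otimes\cK_\tau\otimes\cS^m_\tau)=0
\]
for all nontrivial positive types $\tau$ and all $m\geq0$. Then $\RG(\cB,F)\to\RG(\cB^{ss},F)$ is an isomorphism.
\end{prop}

\begin{proof}
A refinement $\tau'$ of a positive type $\tau$ is positive, because the new vertices of its polygon lie strictly above the polygon of $\tau$. On $\cB_{\tau'}$ we have $\cN_{\tau'}=\cN_\tau\oplus\cN_{\tau'/\tau}$, and likewise for $\cN^+$. Hence $\cK_{\tau'}=\cK_\tau\otimes\cK_{\tau'/\tau}$, and $\cS^m_\tau\otimes\cS^{m'}_{\tau'/\tau}$ is a summand of $\cS^{m+m'}_{\tau'}$.

We claim that $\RG(\cB^{ss}_\tau,F\otimes\cK_\tau\otimes\cS^m_\tau)=0$ for all nontrivial positive $\tau$ and all $m$. Use descending induction on the length of $\tau$. The claim for longer types gives the hypothesis of Lemma \ref{strata} for the complex $F\otimes\cK_\tau\otimes\cS^m_\tau$. So its cohomology on $\cB_\tau^{ss}$ equals its cohomology on $\cB_\tau$, which is zero. This proves the claim. Now apply Lemma \ref{strata} to the trivial type.
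\end{proof}

\section{Borel--Weil--Bott theory for $\bun_n^{L,ss}$}

Let $Y$ be a smooth projective scheme and $Z\subset Y\times X$ a family of effective divisors. Call a vector bundle $V$ on $Y\times\cB_\tau$ \emph{local} if it depends only on the restrictions $E_a|_Z$. This means that it is pulled back from the stack over $Y$ of tuples of vector bundles on the fibres of $Z$. A \emph{tautological complex} on $\cB_\tau$ is a direct summand of the pushforward of $G\otimes V$, for some such $Y$ and $V$ and some $G\in\D(Y)$.

Tautological complexes are closed under sums, duals and tensor products, by Grothendieck duality and the K\"unneth formula. They are therefore closed under symmetric powers. They include the $\cS^m_\tau$ and the restrictions of tautological complexes on $\cB$.

\begin{lem}\label{hecke}
Let $0\leq\kappa\leq n$, and let $\tau$ be a type with $n_a>\max(1,n-\kappa)$ for some $a$. Then $\RG(\cB_\tau,\cL^{-\kappa}\otimes\cK_\tau\otimes T)=0$ for every tautological complex $T$. In particular, $\RG(\cB,\cL^{-\kappa}\otimes T)=0$ for $0<\kappa\leq n$.
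\end{lem}

\begin{proof}
We may assume that $T$ is the pushforward of $G\otimes V$. Using a finite \v Cech cover, we may replace $Y$ by an open subset $Y^\circ$ over which $Z$ avoids some point $p\in X$. We prove that
\[
\RG(Y^\circ\times\cB_\tau,G\otimes V\otimes\cM)=0
\]
for every line bundle of the form $\cM=\cL^{-\kappa}\otimes\cK_\tau\otimes\bigotimes_b(\det E_{b,p})^{m_b}$. We do this for all degrees $d_b$ and all determinants at once.

Let $H$ be the Hecke stack of subsheaves $E_a^-\subset E_a$ with quotient of length one at $p$. It has projections $h$ to $\cB_\tau$ and $h^-$ to the analogous stack $\cB^-$ with $d_a$ lowered by one and determinant $L(-p)$. Both are $\mathbb{P}^{n_a-1}$-bundles, and $E_a/E_a^-$ is the tautological bundle $\co(-1)$ of $h^-$. Since $V$ is local and $Z$ avoids $p$, it is defined on $Y^\circ\times\cB^-$ as well, and its two pullbacks to $Y^\circ\times H$ agree.

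On a fibre of $h^-$ the bundle $\cL$ has degree $1$, and each $\det E_{b,p}$ has degree $0$. For $b\neq a$, the inverse determinants of $\RHom(E_a,E_b)$ and of $\RHom(E_b,E_a)$ both have degree $n_b$. Additivity of the determinant of cohomology thus gives
\[
h^*\cM\simeq(h^-)^*\cM^-\otimes\co(\epsilon),\qquad\epsilon=n-n_a-\kappa,
\]
with $\cM^-$ of the same form as $\cM$. By hypothesis $-n_a\leq\epsilon<0$.

If $\epsilon>-n_a$, then $h^-_*\co(\epsilon)=0$ and we are done. If $\epsilon=-n_a$, then $h^-_*\co(\epsilon)\simeq\det E^-_{a,p}[1-n_a]$. In this case our cohomology equals a cohomology of the same form on $Y^\circ\times\cB^-$, moved up by $n_a-1>0$ degrees. All cohomologies of this form vanish below the lowest degree of $G$. Iterating, we see that they vanish in every degree.
\end{proof}

\begin{theorem}\label{vanish}
Let $T$ be a tautological complex on $\cB$ and let $0\leq\kappa\leq n$. Suppose that for every nontrivial positive type $\tau$ with all $n_a\leq\max(1,n-\kappa)$ there are numbers $\sigma_j\geq0$, indexed by its breaks, such that the $\sigma$-weights of $T$ on $\cB_\tau$ are strictly less than
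\[
\sum_j\sigma_j\big(2c_j+(n-\kappa)e_j\big).
\]
Then $\RG(\cB,\cL^{-\kappa}\otimes T)\to\RG(\cB^{ss},\cL^{-\kappa}\otimes T)$ is an isomorphism. If $\kappa>0$, both sides vanish.
\end{theorem}

\begin{proof}
We check the hypothesis of Proposition \ref{invert} for $F=\cL^{-\kappa}\otimes T$. If some $n_a>\max(1,n-\kappa)$, apply Lemma \ref{hecke} to $T\otimes\cS^m_\tau$. Otherwise \eqref{wt} shows that all $\sigma$-weights of $F\otimes\cK_\tau\otimes\cS^m_\tau$ are negative. The last assertion is Lemma \ref{hecke} for the trivial type.
\end{proof}

\section{Global Weyl modules on split bundles}

We recall global Weyl modules \cite{FL,CFK} in the form needed for induction on the rank. Let $\lambda\in\N^m$ and $X^{(\lambda)}=\prod_{j=1}^mX^{(\lambda_j)}$, with points $(D_1,\dots,D_m)$. Let $U=\mathrm{Spec}\,R$ be an affine open subset of $X$, and put $R_\lambda=\co(U^{(\lambda)})$. For $h\in R$ and a divisor $D$, write $\tr_Dh=\sum_{p\in D}h(p)$. The functions $\tr_{D_j}h$ generate $R_\lambda$.

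The global Weyl module $W_R(\lambda)$ is the universal $(\gl_m\otimes R,R_\lambda)$-bimodule which is locally finite over $\gl_m$ and is generated by a vector $v$ with
\[
(\mathfrak n^+\otimes R)v=0,\qquad (E_{ii}\otimes h)v=v\cdot\sum_{j\geq i}\tr_{D_j}h .
\]
For a bundle $E$ of rank $m$, these modules glue to a vector bundle $W_\lambda(E)$ on $X^{(\lambda)}$ \cite[Section 4]{Xu}. It is local in the sense of Section 3. Its fibre at a configuration of distinct points is $\bigotimes_j\bigotimes_{p\in D_j}\wedge^jE_p$.

For a line bundle $N$, let $N^{(l)}$ be the line bundle on $X^{(l)}$ with fibre $\bigotimes_{p\in D}N_p$. Then
\begin{equation}\label{det}
W_\lambda(E)=W_{(\lambda_1,\dots,\lambda_{m-1},0)}(E)\boxtimes(\det E)^{(\lambda_m)} .
\end{equation}

For $m=n$ and $\lambda_n=0$, the kernel $W_\lambda$ defines the functor $\Phi_\lambda$, whose values are tautological complexes. We use the following part of Xu's theorem on the full stack. We do not use his generation statement.

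\begin{thm*}[{\cite[Theorem 5]{Xu}}]
The functor $\Phi_\lambda:\D(X^{(\lambda)})\to\D(\cB)$ is fully faithful, and $\Hom^*_{\cB}(\Phi_\lambda G,\Phi_\mu G')=0$ unless $\lambda\leq\mu$ in the dominance order.
\end{thm*}

We now define $\cC_\lambda$. Let $\AJ:X^{(l)}\to\mathrm{Pic}^l(X)\simeq J$ be the Abel--Jacobi map, and put $\co(1)=\co(p)^{(l)}$ for a fixed point $p$. Toda \cite{To} and Jiang--Leung \cite{JL} proved that for $x\geq0$
\begin{equation}\label{toda}
\D(X^{(g-1+x)})=\big\langle\D(X^{(g-1-x)}),\ \AJ^*\D(J)(1),\dots,\AJ^*\D(J)(x)\big\rangle .
\end{equation}

For $Y$ smooth and projective, call $G\in\D(X^{(l)}\times Y)$ \emph{$q$-null} along $X^{(l)}$ if $(\AJ\times\mathrm{id})_*(G\otimes\co(q))=0$. By base change and the Fourier--Mukai equivalence on $J$, this is equivalent to
\begin{equation}\label{null}
\RG(X^{(l)},G_y\otimes N^{(l)})=0\qquad\text{for all }y\in Y\text{ and }N\in\mathrm{Pic}^q(X).
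\end{equation}
Let $\cC_\lambda\subset\D(X^{(\lambda)})$ consist of the objects which are $q$-null along $X^{(\lambda_j)}$ for every $j$ and every $q\in I_j$.

Being $q$-null means being right orthogonal to $\AJ^*\D(J)(-q)\boxtimes\D(Y)$, and $I_j$ consists of $r_j$ consecutive integers. If $0<r_j\leq x_j$, we can twist \eqref{toda} so that the categories $\AJ^*\D(J)(-q)$ with $q\in I_j$ are its last $r_j$ components. Taking exterior products of these decompositions \cite{K} shows that, for good $\lambda$, the category $\cC_\lambda$ is admissible and has the decomposition \eqref{C}.

\begin{theorem}\label{weights}
Let $G\in\cC_\lambda$, and let $j$ be a break of $\tau$ with $e_j>0$. Then the $j$-weights $w$ of $\Phi_\lambda(G)$ on $\cB_\tau$ satisfy
\[
-c_j-e_j\leq w<c_j+s_je_j .
\]
\end{theorem}

These bounds do not depend on $\lambda$. To prove them we need a branching rule.

Let $\lambda\in\N^m$ with $m\geq2$. Let $\ba=(a_1,\dots,a_{m-1})$ satisfy $0\leq a_j\leq\lambda_j$, and put $a_m=\lambda_m$ and $\lambda'_j=\lambda_j-a_j+a_{j+1}$ for $j<m$. The variety
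\[
Y_\ba=\prod_{j=1}^mX^{(a_j)}\times X^{(\lambda_j-a_j)},
\]
with points $(A_j,B_j)_j$, has two finite flat maps
\begin{align*}
\pi_\ba&:Y_\ba\to X^{(\lambda)}, & D_j&=A_j+B_j,\\
\varpi_\ba&:Y_\ba\to X^{(\lambda')}, & D'_j&=B_j+A_{j+1}.
\end{align*}

\begin{lem}\label{branch}
Let $E=N_1\oplus\dots\oplus N_m$ be a sum of line bundles, and let $F=N_1\oplus\dots\oplus N_{m-1}$. Then $W_\lambda(E)$ has a $\mathbb{G}_m^m$-equivariant filtration whose quotients are
\[
\pi_{\ba*}\Big(\varpi_\ba^*W_{\lambda'}(F)\otimes\bigotimes_{j=1}^mN_m^{(a_j)}\Big),
\]
one for each $\ba$. Here $N_m^{(a_j)}$ is pulled back from the factor of $A_j$.
\end{lem}

\begin{proof}
We first work over $U=\mathrm{Spec}\,R$. The operators $f_j(h)=E_{mj}\otimes h$ with $j<m$ commute. For any $\ba\in\N^{m-1}$, regard $\co(U^{(a_j)})$ as the symmetric tensors in $R^{\otimes a_j}$ and define
\[
\psi_\ba:\co(U^{(\ba)}\times U^{(\lambda)})\to W_R(\lambda),\qquad
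\Big(\bigotimes_{j,i}h_{ji}\Big)\otimes c\mapsto\prod_{j,i}f_j(h_{ji})\,v\,c .
\]
Choose a total order on $\N^{m-1}$ refining the height $\sum_j(m-j)a_j$. Let $W_{\leq\ba}$ be generated by the images of the $\psi_{\ba'}$ with $\ba'\leq\ba$ under the lowering operators of $\gl_{m-1}\otimes R$. The raising operators of this algebra decrease the height, so $W_{\leq\ba}$ is a submodule over it. These submodules exhaust $W_R(\lambda)$ by the Poincar\'e--Birkhoff--Witt theorem. In the quotient $\mathrm{gr}_\ba=W_{\leq\ba}/W_{<\ba}$, the image of $\psi_\ba$ consists of highest weight vectors.

For $i<m$, the operator $E_{ii}\otimes h$ corresponds under $\psi_\ba$ to multiplication by
\begin{equation}\label{cartan}
\sum_{j\geq i}\tr_{D_j}h-\tr_{A_i}h .
\end{equation}
Since traces generate $\co(U^{(a_i)})$, the kernel of the induced map to $\mathrm{gr}_\ba$ is an ideal. We claim that it contains every function $\phi$ on $U^{(a_j)}\times U^{(\lambda_j)}$ which vanishes on the locus $A_j\leq D_j$.

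Put $y(h)=E_{j+1,j}\otimes h$. Define $\phi(y)v$ by the formula for $\psi$, with $y$ in place of $f_j$ and no other factors. By \cite{FL}, the global Weyl module of $\mathfrak{sl}_2\otimes R$ of highest weight $l$ is $((\mathbb{C}^2\otimes R)^{\otimes l})^{S_l}$. In that module, for $l=\lambda_j$, the element $\phi(y)v$ is $a_j!$ times the restriction of $\phi$ to the locus $A_j\leq D_j$. Hence $\phi(y)v=0$ in $W_R(\lambda)$.

If $j=m-1$, then $y=f_j$ and the claim follows. If $j<m-1$, then $[f_{j+1}(1),y(h)]=f_j(h)$, and $y$ commutes with $f_i$ for $i\neq j+1$. Apply
\[
f_{j+1}(1)^{a_j+a_{j+1}}\prod_{i\neq j,j+1}f_i(1)^{a_i}
\]
to the equation $\phi(y)v=0$ and move the factors $y$ to the left. The term with no $y$ remaining is a nonzero multiple of $\psi_\ba(\phi)$. All other terms lie in $W_{<\ba}$. This proves the claim.

It follows that $\mathrm{gr}_\ba=0$ unless all $a_j\leq\lambda_j$. In that case its highest weight space is a quotient of $\co(Y_\ba)$, taken over $U$. On $Y_\ba$ the function \eqref{cartan} equals $\sum_{j\geq i}\tr_{D'_j}h$. The universal property of the Weyl module therefore gives an $R_\lambda$-linear surjection
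\begin{equation}\label{surj}
W_R(\lambda')\otimes_{R_{\lambda'}}\co(Y_\ba)\longrightarrow\mathrm{gr}_\ba .
\end{equation}
The sources are projective over $R_\lambda$, and their ranks add up to
\[
\prod_j\left(\binom{m-1}{j}+\binom{m-1}{j-1}\right)^{\lambda_j}=\prod_j\binom mj^{\lambda_j},
\]
which is the rank of $W_R(\lambda)$. So the kernels of \eqref{surj} are torsion, and hence zero.

The construction commutes with localization in $U$. A change of trivialization $(t_1,\dots,t_m)\in(R^\times)^m$ multiplies the generator $\psi_\ba(1)$ by
\[
\prod_{j<m}\prod_{p\in D'_j}(t_1\cdots t_j)(p)\cdot\prod_{j\leq m}\prod_{p\in A_j}t_m(p).
\]
Thus the isomorphisms \eqref{surj} glue to the stated bundles.
\end{proof}

\begin{lem}\label{shrink}
In the setting of Lemma \ref{branch}, let $j<m$. Suppose that $G\in\D(X^{(\lambda)})$ is $q'$-null along $X^{(\lambda_j)}$ for all $q'$ with $q-a_j\leq q'\leq q$. Then
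\[
G'=\varpi_{\ba*}\Big(\pi_\ba^*G\otimes\bigotimes_iN_m^{(a_i)}\Big)
\]
is $q$-null along $X^{(\lambda'_j)}$.
\end{lem}

\begin{proof}
For $p\in X$, the divisor $p+X^{(l-1)}\subset X^{(l)}$ has ideal sheaf $\co(-p)^{(l)}$. By \eqref{null}, an object which is both $q'$-null and $(q'-1)$-null restricts to a $q'$-null object on this divisor. Fix all coordinates on $Y_\ba$ except $B_j$, and apply this once for each point of $A_j$. We find that $\pi_\ba^*G$ is $q$-null along the factor of $B_j$.

The bundles $N_m^{(a_i)}$ do not involve $B_j$. The Abel--Jacobi image of $D'_j=B_j+A_{j+1}$ depends on $B_j$ only through $\AJ(B_j)$, and the other $D'_i$ do not depend on $B_j$. Finally, $\co(q)$ on $X^{(\lambda'_j)}$ pulls back to $\co(q)\boxtimes\co(q)$. The lemma follows from the projection formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Consider $E=E'\oplus E''$ with $E'$ of rank $j$ and degree $q$, and let $e=q-jd/n$ have either sign. We claim that every $j$-weight $w$ of the fibre $\Phi_\lambda(G)|_E$ satisfies
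\begin{equation}\label{dich}
w<c_j+s_je\qquad\text{or}\qquad w\leq c_j-e .
\end{equation}

The part of weight $w$ is a perfect complex on the stack of pairs $(E',E'')$, so its support is closed. Every bundle specializes to the associated graded of a full flag. We may therefore assume that $E=N_1\oplus\dots\oplus N_n$ and $E'=N_1\oplus\dots\oplus N_j$.

The fibre is $\RG(X^{(\lambda)},G\otimes W_\lambda(E))$. Apply Lemma \ref{branch} for $m=n,n-1,\dots,j+1$. The fibre acquires a filtration with quotients
\[
\RG(X^{(\lambda'')},G''\otimes W_{\lambda''}(E')),
\]
where $G''$ is obtained from $G$ by $n-j$ operations as in Lemma \ref{shrink}. Fix one quotient, and let $t$ be the sum of $a_1+\dots+a_j$ over these $n-j$ steps. Each step lowers $\sum_i\min(i,j)\lambda_i$ by $a_1+\dots+a_j$. So the quotient has $j$-weight
\[
w=c_j+u_j-t .
\]

The sum of the $a_j$ over all steps is at most $t$. If $\{q-t,\dots,q\}\subset I_j$, Lemma \ref{shrink} shows that $G''$ is $q$-null along its last factor. The quotient then vanishes by \eqref{det}, since $\det E'$ has degree $q$. For a nonzero quotient we thus have $e>u_j/s_j$ or $e-t\leq-u_j$. These give the two alternatives in \eqref{dich}.

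For $e>0$, either alternative gives $w<c_j+s_je$. For $e<0$, either gives $w\leq c_j-e$. Exchanging $E'$ and $E''$ replaces $(j,e,w)$ by $(n-j,-e,-w)$, and $c_{n-j}=c_j$. So the bound for $e<0$ gives $w\geq-c_j-e$ for $e>0$.
\end{proof}

\section{Reduction to coarse moduli}

We now combine Theorems \ref{vanish} and \ref{weights}.

\begin{prop}\label{hom}
Let $G\in\cC_\lambda$, $G'\in\cC_\mu$ and $0\leq\kappa\leq n$. Suppose that $\ell(\lambda)+\ell(\mu)\leq0$, with strict inequality if $\kappa=n$. Then the restriction
\[
\Hom^*_{\cB}(\cL^\kappa\otimes\Phi_\lambda G,\Phi_\mu G')\longrightarrow\Hom^*_{\cB^{ss}}(\cL^\kappa\otimes\Phi_\lambda G,\Phi_\mu G')
\]
is an isomorphism. If $\kappa>0$, both sides vanish.
\end{prop}

\begin{proof}
We apply Theorem \ref{vanish} to $T=(\Phi_\lambda G)^\vee\otimes\Phi_\mu G'$. Let $\tau$ be a nontrivial positive type, and suppose that $h=\max_an_a$ is at most $\max(1,n-\kappa)$.

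If $h=1$, every $j$ is a break, and we take $\sigma=\nu$. The $j$-weights of $W_\mu$ are at most $c_j+u_j(\mu)$. Those of $W_\lambda^\vee$ are at most $c_j+u_{n-j}(\lambda)$. Since $\nu_j=\nu_{n-j}$, the $\nu$-weights of $T$ are at most
\[
\sum_j2\nu_jc_j+\ell(\lambda)+\ell(\mu).
\]
As $\sum\nu_je_j>0$, this is strictly less than the bound in Theorem \ref{vanish}.

If $h\geq2$, let $j$ be a break closest to $n/2$. There is no break strictly between $j$ and $n-j$, so $h\geq|n-2j|$. Therefore
\[
s_j+1=\max(2,|n-2j|)\leq h\leq n-\kappa .
\]
By Theorem \ref{weights}, the $j$-weights of $T$ are strictly less than $2c_j+(s_j+1)e_j$, which is at most $2c_j+(n-\kappa)e_j$. We take $\sigma$ supported at $j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{stack} and \ref{main}]
Only finitely many dominant weights satisfy $\ell(\lambda)\leq0$. Consider morphisms from a block $(k,\lambda)$ to a block $(l,\mu)$, where $\kappa=k-l\geq0$.

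For $\kappa=0$, Proposition \ref{hom} and Xu's theorem on $\cB$ give full faithfulness, and give vanishing unless $\lambda\leq\mu$. For $0<\kappa\leq n$, Proposition \ref{hom} gives vanishing. Here we use that $\kappa=n$ forces $k\geq n$, and hence $\ell(\lambda)<0$. The blocks are saturated, so they are admissible. This proves Theorem \ref{stack}, except for the descent. For that, note that $\zeta\in\mu_n$ acts on the block $(k,\lambda)$ by $\zeta^{|\lambda|-kd}$.

Now let $(n,d)=1$. The objects on which $\mu_n$ acts trivially form $\D(M)$, and it remains to treat $n<\kappa<2n$. Since $K_M=\cL^{-2n}$, Serre duality identifies the dual of $\Hom^*_M(\cL^k\otimes\Phi_\lambda G,\cL^l\otimes\Phi_\mu G')$, up to shift, with
\[
\Hom^*_{\cB^{ss}}(\cL^{2n-\kappa}\otimes\Phi_\mu G',\Phi_\lambda G).
\]
This vanishes by Proposition \ref{hom}, because $0<2n-\kappa<n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{incomplete}]
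It suffices to find a nonzero block of Theorem \ref{main} whose index is not one of Xu's. Take all $\nu_j=1$ and $\lambda=m\omega_1$, where $m=\lceil n(g-1)/2\rceil$. Then
\[
u_j=(n-j)\Big(\varepsilon-\frac{(j-1)(g-1)}2\Big),\qquad\varepsilon=\frac mn-\frac{g-1}2\in\Big\{0,\frac1{2n}\Big\}.
\]
Thus $0\leq u_1<\frac12$ and $u_j<0$ for $2\leq j<n$. By \eqref{good}, the weight $\lambda$ is good.

If $\varepsilon=0$, then $u_1=0$, $\ell(\lambda)<0$ and $\cC_\lambda=\D(X^{(m)})$. The block with $k\geq n$ is new.

If $\varepsilon\neq0$, then $n$ is odd and $u_1>0$, so $\lambda$ does not occur in Xu's list. For $n\geq5$ we have $u_2\leq-\frac65$. Hence $\ell(\lambda)<0$ and $x_1=2u_1-u_2>1\geq r_1$, so $\cC_\lambda$ contains $\D(J)$. For $n=3$ we have $u_1=\frac13$ and $u_2\leq-\frac13$, so $\ell(\lambda)\leq0$. Here $g-1<m\leq2g-2$, so $\cC_\lambda$ contains $\D(X^{(2g-2-m)})\neq0$.
\end{proof}

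\begin{proof}[Proof of Corollary \ref{four}]
(1) Take $\ell=u_2=\frac12(x_1+2x_2+x_3)$. Every dominant $\lambda$ with $\ell(\lambda)\leq0$ satisfies \eqref{good}. The decomposition \eqref{C} has a component without a factor $J$ exactly when all $|x_j|<g$. This component is the same for $x$ and for $-x$.

The congruence on $k$ has one solution in $[0,n)$ and one in $[n,2n)$. So $x$ occurs twice in Theorem \ref{main} if $\ell<0$, once if $\ell=0$, and not at all if $\ell>0$. Thus each pair $\{x,-x\}$ with $x\neq0$ contributes two copies, and $x=0$ contributes one. This is the stated list.

(2) For very general $X$, the Mumford--Tate group of $H^1(X)$ is $\mathrm{GSp}_{2g}$. Its representation ring is the polynomial ring over $\Z[\mathbb{L}^{\pm1}]$ on $\wedge^1H^1,\dots,\wedge^gH^1$. Write $[Y]$ for the class of the total cohomology of $Y$. By a unitriangular change of variables, $[X^{(1)}],\dots,[X^{(g-1)}],[J]$ are also free generators.

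Put $Z(t)=\sum_m[X^{(m)}]t^m$, and work with coefficients in $\mathbb{Q}(\mathbb{L})$. In del Ba\~no's formula for $[M]$ (see \cite{dB} and \cite[Section 2]{GL}), every term but one is a multiple of $[J]$, and
\[
[M]\equiv\prod_{i=1}^{n-1}Z(\mathbb{L}^i)\pmod{[J]}.
\]
By \cite[Section 1]{GL},
\[
Z(\mathbb{L}^i)\equiv\sum_{m=0}^{g-1}[X^{(m)}]\mathbb{L}^{im}+\sum_{m=0}^{g-2}[X^{(m)}]\mathbb{L}^{(2i+1)(g-1)-(i+1)m}\pmod{[J]}.
\]
Set $[J]=0$ and then $\mathbb{L}=1$. In the representation ring of $\mathrm{Sp}_{2g}$ we obtain
\begin{equation}\label{modJ}
[M]\equiv\Big(\sum_{|x|<g}[X^{(g-1-|x|)}]\Big)^{n-1}\pmod{[J]}.
\end{equation}

Suppose that $\D(M)=\langle\D(Y_i)\rangle$ is a complete decomposition of the stated kind. Its Fourier--Mukai kernels induce an isomorphism $\bigoplus H^*(Y_i)\simeq H^*(M)$. This isomorphism is $\mathrm{Sp}_{2g}$-equivariant, because algebraic classes are invariant. Each $[Y_i]$ is a monomial in the free generators. So the $Y_i$ without a factor $J$ are read off from \eqref{modJ}, and for $n=4$ they are those in (1).
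\end{proof}

\begin{thebibliography}{CFK}

\bibitem[BM]{BM} P. Belmans and S. Mukhopadhyay, \emph{Admissible subcategories in derived categories of moduli of vector bundles on curves}, Adv. Math. 351 (2019).

\bibitem[CFK]{CFK} V. Chari, G. Fourier and T. Khandai, \emph{A categorical approach to Weyl modules}, Transform. Groups 15 (2010), 517--549.

\bibitem[CL]{CL} V. Chari and S. Loktev, \emph{Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006).

\bibitem[dB]{dB} S. del Ba\~no, \emph{On the Chow motive of some moduli spaces}, J. Reine Angew. Math. 532 (2001).

\bibitem[FL]{FL} B. Feigin and S. Loktev, \emph{Multi-dimensional Weyl modules and symmetric functions}, Comm. Math. Phys. 251 (2004), 427--445.

\bibitem[GL]{GL} T. G\'omez and K.-S. Lee, \emph{Motivic decompositions of moduli spaces of vector bundles on curves}, arXiv:2007.06067.

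\bibitem[HL]{HL} D. Halpern-Leistner, \emph{Derived $\Theta$-stratifications and the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[JL]{JL} Q. Jiang and N. C. Leung, \emph{Derived categories of projectivizations and flops}, arXiv:1811.12525.

\bibitem[K]{K} A. Kuznetsov, \emph{Base change for semiorthogonal decompositions}, Compos. Math. 147 (2011).

\bibitem[LR]{LR} G. Laumon and M. Rapoport, \emph{The Langlands lemma and the Betti numbers of stacks of $G$-bundles on a curve}, Internat. J. Math. 7 (1996).

\bibitem[LM]{LM} K.-S. Lee and H.-B. Moon, \emph{Derived categories of symmetric products and moduli spaces of vector bundles on a curve}, arXiv:2309.15412.

\bibitem[ST]{ST} E. Sink and J. Tevelev, \emph{Noncommutative resolution of $SU_C(2)$}, Adv. Math. 479 (2025), 110421.

\bibitem[T1]{T1} C. Teleman, \emph{Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve}, Invent. Math. 134 (1998), 1--57.

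\bibitem[T2]{T2} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

\bibitem[TW]{TW} C. Teleman and C. Woodward, \emph{The index formula for the moduli of $G$-bundles on a curve}, Ann. of Math. 170 (2009).

\bibitem[Te]{Te} J. Tevelev, \emph{Braid and phantom}, arXiv:2304.01825.

\bibitem[TT]{TT} J. Tevelev and S. Torres, \emph{The BGMN conjecture via stable pairs}, Duke Math. J. 173 (2024), 3495--3557.

\bibitem[To]{To} Y. Toda, \emph{Semiorthogonal decompositions of stable pair moduli spaces via d-critical flips}, J. Eur. Math. Soc. 23 (2021).

\bibitem[Xu]{Xu} K. Xu, \emph{Moduli of bundles and semiorthogonal decomposition}, arXiv:2512.19948.

\bibitem[XY]{XY} K. Xu and S.-T. Yau, \emph{Semiorthogonal decomposition of $\mathrm{D}^b(\mathrm{Bun}_2^L)$}, arXiv:2108.13353.

\end{thebibliography}

\end{document}
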